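\documentclass[reqno,centertags,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\begin{document}
\title{Cwikel's bound, one function at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hundertmark, Kunstmann, Ried, and Vugalter showed that Cwikel's method gives
very good constants in the Cwikel--Lieb--Rozenblum bound. Their argument
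combines singular value estimates, a maximal Fourier multiplier bound, a
numerical minimization, and an induction in the dimension.

None of these is needed. We deduce the bound from a pointwise Sobolev inequality
for a single scalar function, which in turn follows from Plancherel's theorem
and Jensen's inequality. The proof covers all dimensions, all admissible powers
of the Laplacian, and operator-valued potentials. It produces directly, in closed
form, the best constant that the earlier method can reach.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our aim is a short derivation, with good constants, of semiclassical bounds on
the number $N(H)$ of negative eigenvalues of $H=P^2+V$ on $L^2(\R^d)$, where
$P=-i\nabla$. The same argument will handle $|P|^{2\alpha}+V$ and potentials with
values in the operators on a Hilbert space.

Let $B_1^d$ be the unit ball of $\R^d$ and put $L_d=|B_1^d|/(2\pi)^d$. The
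region of phase space where $\eta^2+V(x)<0$ has volume $L_d\int V_-^{d/2}\,dx$
in units of $(2\pi)^d$. Cwikel, Lieb, and Rozenblum \cite{Cw,Li76,Ro} proved
that for $d\ge3$ this volume controls the number of bound states:
\begin{equation}\label{eq:CLR}
  N(P^2+V)\le C_{0,d}\,L_d\int_{\R^d}V_-(x)^{d/2}\,dx .
\end{equation}

For four decades Lieb's values of $C_{0,d}$ were the best ones in low
dimensions. Frank \cite{Fr}, building on Rumin \cite{Ru1,Ru2}, found a very
short proof of \eqref{eq:CLR}, but with larger constants, such as $11.62$ for
$d=3$. Hundertmark, Kunstmann, Ried, and Vugalter \cite{HKRV} then improved on
Lieb for $d\ge5$. They split a square root of the Birman--Schwinger operator into
a Hilbert--Schmidt part and a part controlled by a maximal Fourier multiplier.
This leads to a variational problem, which they estimated by computer for
$3\le d\le9$. For larger $d$ they used the sharp Lieb--Thirring inequality of
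Laptev and Weidl \cite{LW} and the induction in the dimension from \cite{Hu}.

The variational problem was later solved by Carvalho Corso and Ried \cite{CR},
who turned it, by convex duality, into a three lines problem in Hardy-like spaces.
Carvalho Corso \cite{Ca} evaluated the solution. With $\theta=2/d$, the resulting
constant can be written as
\begin{equation}\label{eq:K}
  K(\theta)=\frac{4\pi}{\theta\sin\pi\theta}\,
  \exp\Big(\frac2\theta\int_0^\theta\log\sin\pi y\,dy\Big),
  \qquad 0<\theta<1 .
\end{equation}
Both papers rely on \cite{HKRV} for the spectral estimate itself. We show that
one can bypass this whole chain and arrive at \eqref{eq:K} directly.

\begin{theorem}\label{thm:CLR}
For every $d\ge3$ the bound \eqref{eq:CLR} holds with $C_{0,d}=K(2/d)$, for
scalar as well as operator-valued potentials. These constants decrease with $d$
and obey the bounds in Table~\ref{tb:constants}.
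\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c|c|c|}\hline
$d$ & upper bound on $K(2/d)$ & constant in \cite{HKRV}\\\hline
3 & 7.54 & 7.55151\\
4 & 6.29 & 6.32791\\
5 & 5.89 & 5.95405\\
6 & 5.71 & 5.77058\\
7 & 5.61 & 5.67647\\
8 & 5.54 & 5.63198\\
$\ge9$ & 5.50 & 5.62080\\\hline
\end{tabular}
\vskip1ex
\caption{The middle column is derived in Appendix~\ref{sec:numerics}.}
\label{tb:constants}
\end{table}

\begin{remarks}
(i) By Table~\ref{tb:constants}, Theorem~\ref{thm:CLR} contains the main result
of \cite{HKRV}, their Theorem~1.1.\footnote{Theorem numbers refer to the 2018
preprint of \cite{HKRV}.}

(ii) What is new here is the proof. The constant $K$ is the one in \cite{CR,Ca}.
For scalar potentials and $d=3,4$, Lieb's values $6.86924$ and $6.03398$ remain
smaller.
\end{remarks}

For other powers of $|P|$, the result of \cite{HKRV} is stated in terms of the
variational constant
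\begin{equation}\label{eq:Cgamma}
  C_\gamma=\frac{\gamma^{\gamma+1}}{4(\gamma-2)^{\gamma-2}}\,
  \inf_{m_1,m_2}\Big\{\big(\|m_1\|\,\|m_2\|\big)^{\gamma-2}
  \int_0^\infty|s-m(s)|^2s^{-\gamma}\,\frac{ds}{s}\Big\},
  \qquad\gamma>2 .
\end{equation}
Here $m_1,m_2\in L^2(\R_+,\frac{ds}s)$, the norms are taken in that space, and
$m(s)=\int_0^\infty m_1(s/r)m_2(r)\frac{dr}r$.

\begin{theorem}\label{thm:poly}
Let $d\ge1$ and $0<\alpha<d/2$. Let $V$ be real-valued with
$V_+\in L^1_{\rm loc}(\R^d)$ and $V_-\in L^{d/(2\alpha)}(\R^d)$, and define
$|P|^{2\alpha}+V$ by its quadratic form. Then
\begin{equation}\label{eq:poly}
  N(|P|^{2\alpha}+V)\le C\,L_d\int_{\R^d}V_-(x)^{\frac d{2\alpha}}\,dx
\end{equation}
holds with $C=K(2\alpha/d)$, and also with $C=C_{d/\alpha}$.
\end{theorem}

Next let $\calG$ be a separable Hilbert space, $\calB(\calG)$ the bounded
operators on it, and $\calS_p(\calG)$ the Schatten classes.

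\begin{theorem}[Operator-valued version of Theorem~\ref{thm:poly}]\label{thm:op}
Let $d\ge1$ and $0<\alpha<d/2$. Let $V(x)$ be self-adjoint on $\calG$, with
$V_+\in L^1_{\rm loc}(\R^d,\calB(\calG))$ and
$V_-\in L^{d/(2\alpha)}(\R^d,\calS_{d/(2\alpha)}(\calG))$. Then
\[
  N(|P|^{2\alpha}\otimes\mathbf 1_\calG+V)\le C\,L_d
  \int_{\R^d}\tr_\calG\big[V_-(x)^{\frac d{2\alpha}}\big]\,dx
\]
holds with $C=K(2\alpha/d)$, and also with $C=C_{d/\alpha}$.
\end{theorem}

\begin{remarks}
(i) The statements with $C_{d/\alpha}$ are Theorems~1.3 and~1.6 of \cite{HKRV}.
It is known from \cite{CR,Ca} that $C_\gamma=K(2/\gamma)$, so the two choices of
$C$ agree, and $C_d=\min_{3\le n\le d}C_n$ by monotonicity of $K$. Our proofs do
not use this identity. We do not treat the further results of \cite{HKRV} on
general symbols $T(P)$ and on weak trace ideals.

(ii) The closest earlier work is \cite{CR,Ca}. The three lines problem found there
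suggested our argument, and the weight in Section~\ref{sec:jensen} corresponds to
the optimizer in \cite{Ca}. Relating bound states to functions that are
orthonormal for the kinetic energy goes back to Lieb \cite{Li83}, and we set up
the counting as Frank does in \cite{Fr}. Estimating their density point by point
against a local kinetic energy is Rumin's idea \cite{Ru1,Ru2}, refined in
\cite{FHJN}. Pointwise proofs of Sobolev's inequality go back to Hedberg
\cite{He}, and the use of Jensen's inequality on a strip to Hirschman and Stein
\cite{Hi,St}. Our contribution is to build the local kinetic energy from
imaginary powers of $|P|$. The three lines argument then applies to one function
at one point.
\end{remarks}

In Section~\ref{sec:trick} we state the pointwise inequality and use it to count
bound states. Section~\ref{sec:jensen} proves it with the constant $K$, and
Section~\ref{sec:variational} with the constant \eqref{eq:Cgamma}. The latter
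section is not needed for Theorem~\ref{thm:CLR}. Operator-valued potentials are
treated in Section~\ref{sec:op}, and Appendix~\ref{sec:numerics} derives the
table.

\section{The one-function trick}\label{sec:trick}

Throughout, $\theta=2\alpha/d\in(0,1)$. Let $\calD$ be the space of
$u\in L^2(\R^d)$ whose Fourier transform has compact support in
$\R^d\setminus\{0\}$. For $u\in\calD$, the expression
\[
  (|P|^zu)(x)=(2\pi)^{-d/2}\int_{\R^d}e^{ix\cdot\eta}|\eta|^z\,\hat u(\eta)\,d\eta
\]
is jointly continuous in $(x,z)$, entire in $z$, and bounded when $\re z$ stays
bounded. Given a probability measure $\nu$ on $\R$, define the local kinetic
energy
\begin{equation}\label{eq:E}
  E_u(x)=\int_\R\big|(|P|^{\alpha+it}u)(x)\big|^2\,d\nu(t).
\end{equation}
Since $|P|^{it}$ is unitary,
\begin{equation}\label{eq:total}
  \int_{\R^d}E_u(x)\,dx=\big\||P|^\alpha u\big\|_2^2 .
\end{equation}
Everything rests on the following inequality, proved in Section~\ref{sec:jensen}.

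\begin{theorem}[Pointwise Sobolev inequality]\label{thm:pointwise}
Let $C=K(\theta)$. There is a probability measure $\nu$, depending only on $d$
and $\alpha$, such that for all $u\in\calD$, $x\in\R^d$, and $v\ge0$,
\begin{equation}\label{eq:pointwise}
  v\,|u(x)|^2\le(1-\theta)E_u(x)
  +\theta\,C L_d\,v^{1/\theta}\,\big\||P|^\alpha u\big\|_2^2 .
\end{equation}
\end{theorem}

In the rest of this section, $(\nu,C)$ is any pair for which \eqref{eq:pointwise}
holds. At a fixed point, the density of a whole family is carried by one linear
combination of its members. So we can pass from one function to many while paying
the last term in \eqref{eq:pointwise} only once.

\begin{lemma}\label{lem:many}
Let $u_1,\dots,u_N\in\calD$ satisfy $\||P|^\alpha\sum_jc_ju_j\|_2\le1$ for all
unit vectors $c\in\C^N$. Then for all $x\in\R^d$ and $v\ge0$,
\[
  v\sum_{j=1}^N|u_j(x)|^2\le(1-\theta)\sum_{j=1}^NE_{u_j}(x)
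  +\theta\,CL_d\,v^{1/\theta}.
\]
\end{lemma}

\begin{proof}
Fix $x$ and choose a unit vector $c$ such that $u=\sum_jc_ju_j$ has
$|u(x)|^2=\sum_j|u_j(x)|^2$. Cauchy--Schwarz under the integral in \eqref{eq:E}
gives $E_u(x)\le\sum_jE_{u_j}(x)$. Now apply \eqref{eq:pointwise} to $u$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:poly} from \eqref{eq:pointwise}]
Let $N\le N(|P|^{2\alpha}+V)$ be a positive integer. By the variational
principle, the form
\[
  q(u)=\la u,V_-u\ra-\big\||P|^\alpha u\big\|_2^2
\]
is positive definite on an $N$-dimensional subspace of $H^\alpha(\R^d)$. We may
take this subspace inside $\calD$, because $\calD$ is dense in $H^\alpha$ and $q$
is continuous there by the H\"older and Sobolev inequalities. Choose a basis
$u_1,\dots,u_N$ of the subspace for which the $|P|^\alpha u_j$ are orthonormal.
Then $\la u_j,V_-u_j\ra\ge1$ for each $j$. Use Lemma~\ref{lem:many} with
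$v=V_-(x)$ and integrate in $x$. By \eqref{eq:total},
\begin{equation}\label{eq:count}
  N\le\sum_{j=1}^N\la u_j,V_-u_j\ra
  \le(1-\theta)N+\theta\,CL_d\int_{\R^d}V_-(x)^{1/\theta}\,dx .
\end{equation}
Subtracting $(1-\theta)N$ and dividing by $\theta$ gives \eqref{eq:poly}.
\end{proof}

\section{The connection with Jensen's inequality}\label{sec:jensen}

\begin{proof}[Proof of Theorem~\ref{thm:pointwise}]
Fix $u$, $x$, and $v$. We may assume $v\,u(x)\ne0$. The entire function
\[
  F(z)=(|P|^{\alpha-zd/2}u)(x)
\]
is bounded on the strip $0\le\re z\le1$, and $F(\theta)=u(x)$. The two edges of
the strip will produce the two terms on the right of \eqref{eq:pointwise}.

On the right edge, polar coordinates give
\[
  F(1+it)=\int_0^\infty r^{-itd/2}a(r)\,\frac{dr}r,\qquad
  a(r)=\frac{r^{\alpha+d/2}}{(2\pi)^{d/2}}
  \int_{S^{d-1}}e^{irx\cdot\omega}\,\hat u(r\omega)\,d\omega .
\]
By Plancherel's theorem in the variable $\log r$, followed by Cauchy--Schwarz on
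the sphere, whose measure is $d\,|B_1^d|$,
\begin{equation}\label{eq:right}
  \int_\R|F(1+it)|^2\,dt=\frac{4\pi}d\int_0^\infty|a(r)|^2\,\frac{dr}r
  \le4\pi L_d\,\big\||P|^\alpha u\big\|_2^2 .
\end{equation}

Now map the unit disc conformally onto the strip by
\[
  z(w)=\frac1{i\pi}\log\frac{e^{i\pi\theta}-we^{-i\pi\theta}}{1-w},
  \qquad z(0)=\theta .
\]
The fraction maps the disc onto the upper half-plane, and at $w=e^{2\pi iy}$ it
equals $\sin\pi(y-\theta)/\sin\pi y$. Hence $\zeta(y)=z(e^{2\pi iy})$ is given by
\[
  \zeta(y)=\begin{cases}1+i\tau(y),&0<y<\theta,\\ i\tau(y),&\theta<y<1,\end{cases}
  \qquad
  \tau(y)=\frac1\pi\log\Big|\frac{\sin\pi y}{\sin\pi(\theta-y)}\Big| .
\]
The function $F\circ z$ is bounded and analytic in the disc, and continuous up to
the circle except at two points. The mean value inequality for the subharmonic
function $\log|F\circ z|$, together with Fatou's lemma, therefore gives
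\begin{equation}\label{eq:jensen}
  \log|u(x)|^2\le\int_0^1\log|F(\zeta(y))|^2\,dy .
\end{equation}

On $(0,\theta)$ the function $\tau$ increases from $-\infty$ to $\infty$, with
derivative
\[
  \tau'(y)=\frac{\sin\pi\theta}{\sin\pi y\,\sin\pi(\theta-y)} .
\]
Thus the definition \eqref{eq:K} says exactly that
$\int_0^\theta\log\big(\frac{\theta K(\theta)}{4\pi}\tau'(y)\big)\,dy=0$.
So the weight
\[
  W(y)=\frac{\theta K(\theta)}{4\pi}\,v^{1/\theta}\,\tau'(y)
  \quad\text{on }(0,\theta),\qquad W(y)=1\quad\text{on }(\theta,1),
\]
satisfies $\int_0^1\log W\,dy=\log v$. Add this to \eqref{eq:jensen},
exponentiate, and use the convexity of the exponential function:
\begin{align*}
  v\,|u(x)|^2&\le\int_0^1W(y)\,|F(\zeta(y))|^2\,dy\\
  &=\int_\theta^1|F(i\tau(y))|^2\,dy
  +\frac{\theta K(\theta)}{4\pi}\,v^{1/\theta}\int_\R|F(1+it)|^2\,dt .
\end{align*}
The first term equals $(1-\theta)E_u(x)$ if $\nu$ is the image of the uniform
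distribution on $(\theta,1)$ under $y\mapsto-\frac d2\tau(y)$. Bounding the second
term by \eqref{eq:right} gives \eqref{eq:pointwise}.
\end{proof}

This proves Theorem~\ref{thm:poly} with $C=K(2\alpha/d)$.

\section{Recovering the variational constant}\label{sec:variational}

To obtain the constant \eqref{eq:Cgamma} without appealing to \cite{CR,Ca}, we
check that every trial pair $m_1,m_2$ also yields \eqref{eq:pointwise}. The
decomposition $s=m(s)+(s-m(s))$ is taken from \cite{HKRV}, but here it is applied
to one function at one point. Writing a multiplier as a superposition of
imaginary powers is a classical device, see \cite{Co} and, in the present
context, \cite{CR}.

\begin{proposition}\label{prop:trial}
Let $\gamma=d/\alpha=2/\theta$, let $m_1,m_2,m$ be as in \eqref{eq:Cgamma}, and
put $\mu=\|m_1\|\,\|m_2\|$. If
$R=\int_0^\infty|s-m(s)|^2s^{-\gamma}\frac{ds}s$ is finite, then
\eqref{eq:pointwise} holds for some $\nu$ with
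\[
  C=\frac{\gamma^{\gamma+1}}{4(\gamma-2)^{\gamma-2}}\,\mu^{\gamma-2}R .
\]
\end{proposition}

\begin{proof}
Plancherel's theorem and Cauchy--Schwarz give $m(s)=\int_\R s^{it}b(t)\,dt$ with
$\|b\|_1\le\mu$. Here $b\ne0$ because $R<\infty$. Let $\nu$ be the image of
$|b(t)|\,dt/\|b\|_1$ under $t\mapsto-\alpha t$. With $\psi=|P|^\alpha u$ and
$\kappa>0$, write
\[
  \kappa u=m(\kappa|P|^{-\alpha})\psi
  +\big(\kappa|P|^{-\alpha}-m(\kappa|P|^{-\alpha})\big)\psi=:u'+u'' .
\]
Cauchy--Schwarz in $t$ and in $\eta$, respectively, shows
\begin{align*}
  |u'(x)|^2&=\Big|\int_\R b(t)\,\kappa^{it}(|P|^{\alpha-i\alpha t}u)(x)\,dt\Big|^2
  \le\mu^2E_u(x),\\
  |u''(x)|^2&\le\|\psi\|_2^2\int_{\R^d}
  \big|\kappa|\eta|^{-\alpha}-m(\kappa|\eta|^{-\alpha})\big|^2
  \frac{d\eta}{(2\pi)^d}=\gamma L_dR\,\kappa^\gamma\|\psi\|_2^2 .
\end{align*}
Insert these bounds into $|u'+u''|^2\le|u'|^2/(1-\theta)+|u''|^2/\theta$, multiply
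by $(1-\theta)^2/\mu^2$, and choose $\kappa=\mu\sqrt v/(1-\theta)$. The result is
\eqref{eq:pointwise} with
$C=\gamma\,\theta^{-2}(1-\theta)^{2-\gamma}\mu^{\gamma-2}R$, which is the stated
constant.
\end{proof}

By Section~\ref{sec:trick}, the bound \eqref{eq:poly} holds with each of these
constants. It therefore holds with their infimum $C_{d/\alpha}$, and the proof of
Theorem~\ref{thm:poly} is complete.

\section{Extension to operator-valued potentials}\label{sec:op}

No operator-valued version of \eqref{eq:pointwise} is required, because we are
free to diagonalize the potential separately at each point.

\begin{proof}[Proof of Theorem~\ref{thm:op}]
For $\calG$-valued functions, define $\calD$ and $E_u$ as before, using the norm
of $\calG$ in \eqref{eq:E}. The identity \eqref{eq:total} still holds, and $q$ is
continuous on $H^\alpha(\R^d,\calG)$ since
$\|V_-(\cdot)\|_{\calB(\calG)}\in L^{1/\theta}$. So we can choose $\calG$-valued
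$u_1,\dots,u_N\in\calD$ exactly as in Section~\ref{sec:trick}.

Fix $x$ such that $V_-(x)$ is compact, and let $(e_k)$ be an orthonormal basis of
$\calG$ with $V_-(x)e_k=v_ke_k$. For each $k$, the scalar functions
$\la e_k,u_j(\cdot)\ra_\calG$, $j=1,\dots,N$, satisfy the hypothesis of
Lemma~\ref{lem:many}. Apply the lemma to them at the point $x$ with $v=v_k$, and
sum over $k$. By Parseval's identity,
\[
  \sum_{j=1}^N\la u_j(x),V_-(x)u_j(x)\ra_\calG
  \le(1-\theta)\sum_{j=1}^NE_{u_j}(x)
  +\theta\,CL_d\tr_\calG\big[V_-(x)^{1/\theta}\big].
\]
This holds for almost every $x$ and no longer involves the basis $(e_k)$.
Integrate it and conclude as in \eqref{eq:count}. Both choices of $C$ follow, from
Theorem~\ref{thm:pointwise} and Proposition~\ref{prop:trial} respectively.
\end{proof}

\appendix
\section{Numerical values}\label{sec:numerics}

\begin{proof}[Proof of Theorem~\ref{thm:CLR}]
The inequality is the case $\alpha=1$ of Theorems~\ref{thm:poly}
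and~\ref{thm:op}, so it remains to estimate $K$. Euler's product for the sine
gives $\log\sin\pi y=\log\pi y-\sum_{n\ge1}\zeta_{2n}y^{2n}/n$ for $0<y<1$, where
$\zeta_{2n}=\sum_{k\ge1}k^{-2n}$. Inserting this into \eqref{eq:K} yields
\[
  K(\theta)=\frac{4\pi^2}{e^2}\exp\Big(\sum_{n\ge1}c_n\theta^{2n}\Big),
  \qquad c_n=\frac{2n-1}{n(2n+1)}\,\zeta_{2n} .
\]
The $c_n$ are positive, so $K(2/d)$ decreases with $d$. They also form a decreasing
sequence, starting with $\pi^2/18$, $\pi^4/300$, $\pi^6/3969$, $\pi^8/48600$.
Hence
\[
  K(\theta)\le5.343\,\exp\Big(0.549\,\theta^2+0.325\,\theta^4+0.243\,\theta^6
  +\frac{0.196\,\theta^8}{1-\theta^2}\Big).
\]
For $\theta=2/d$ and $d=3,\dots,9$, the exponent is at most
\[
  0.3434,\quad0.1624,\quad0.0974,\quad0.0654,\quad0.0472,\quad0.0357,\quad0.0280,
\]
respectively. This gives the middle column of Table~\ref{tb:constants} for
$d\le9$, and monotonicity covers all larger $d$.
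\end{proof}

\end{document}
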